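\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}}
{\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Automorphisms of large prime order]{On automorphisms of large
  prime order of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of the theorems of Gonz\'alez-Aguilera and
  Liendo on automorphisms of smooth hypersurfaces of dimension $n$ and
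  degree $d$: the criterion for the possible orders, the bound
  $p<(d-1)^{n+1}$ for a prime order $p$, and the characterization of
  the Klein hypersurface by a prime order $p>(d-1)^n$. The last
  statement turns out to be false in general: infinitely many
  non-isomorphic smooth threefolds of degree $10$ have an automorphism
  of prime order $1181>9^3$. We prove it in every case in which it is
  true, and we obtain a normal form in the other cases.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper we fix a dimension $n\geq 2$ and a degree
$d\geq 3$, with $(n,d)\neq(2,4)$. By a theorem of Matsumura and Monsky
\cite{MM}, a smooth complex hypersurface $X\subseteq\PP^{n+1}$ of
degree $d$ has finitely many automorphisms, all of them linear. Their
orders were studied by Gonz\'alez-Aguilera and Liendo in \cite{GL13}.
Our aim is to simplify the proofs of the main results of that paper.
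Two of the statements have to be corrected, and we say below how.

In Section~\ref{sec-general} we determine the possible orders $q$
coprime to $d(d-1)$. For a prime power $q$ we recover the condition of
\cite[Theorem~1.3]{GL13}, namely
\begin{equation}\label{crit}
  (1-d)^\ell\equiv 1 \pmod q\quad\text{for some}\quad
  1\leq\ell\leq n+2\,.
\end{equation}
That theorem was stated for all $q$ coprime to $d(d-1)$, but it is
known that the restriction to prime powers is needed
\cite{OY,GLM}. The criterion that we prove for general $q$ is a
special case of Zheng's classification \cite[Theorem~4.8]{Zheng}.

In Section~\ref{sec-prime} we list all the prime orders $p$ and prove
that $p<(d-1)^{n+1}$.

In Section~\ref{sec-klein} we come to our main subject. Let
$\Phi_{n+2}$ denote the $(n+2)$-th cyclotomic polynomial, and let
$$K=x_0^{d-1}x_1+x_1^{d-1}x_2+\ldots+x_{n+1}^{d-1}x_0$$
be the equation of the Klein hypersurface. According to
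\cite[Theorem~3.7]{GL13}, an automorphism of $X$ of prime order
$p>(d-1)^n$ exists exactly when $X\simeq V(K)$, $n+2$ is $4$ or a
prime, and $p=\Phi_{n+2}(1-d)$. We show that if such an automorphism
exists, then $n+2$ is $4$ or a prime, $p$ \emph{divides}
$\Phi_{n+2}(1-d)$, and
$$X\simeq V(K+x_0\cdots x_{n+1}G)$$
for some form $G$. If $p=\Phi_{n+2}(1-d)$, which is automatic for
$n=2$ and for $d\leq 2n+3$, then $G=0$. This gives the original
statement whenever it is true, see Remark~\ref{exact}.

The proof in \cite{GL13} attaches a weight $L$ to each monomial,
expands $L/d$ in base $1-d$ in terms of partial sums of the exponents,
and discusses the possible digits. We avoid this computation. The
weight of an invariant monomial is a multiple of $dp$, and if the
monomial omits a variable, a cyclic shift makes $|L|<dp$. So $L=0$,
and the monomial occurs in $K$. The divisibility of $L$ by $d$ comes
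from \cite{GL13}, and cyclic shifts were used for cubics in
\cite{GL11}; the simplification lies in this way of combining them.
Likewise, one inequality replaces the discussion of the factorizations
of $n+2$ in \cite[Lemma~3.2]{GL13}. Apart from \cite{MM}, the first
three sections use only linear algebra and congruences.

Finally, in Section~\ref{sec-example} we show that for $(n,d)=(3,10)$
both conclusions $p=\Phi_{n+2}(1-d)$ and $X\simeq V(K)$ can fail. We
know of no earlier counterexample; the uncorrected statement is
quoted, for instance, in \cite{GLMV,DLP}. The case where
$\Phi_{n+2}(1-d)$ is prime is not affected. An analogue of that case
for weighted hypersurfaces is given in \cite{LP}.

\section{Orders coprime to $d(d-1)$}\label{sec-general}

In this section we show that the spectrum of an automorphism is stable
under $\lambda\mapsto\lambda^{1-d}$, and we read off the possible
orders. From now on we write
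$$N=n+2,\qquad m=d-1,\qquad t=1-d=-m\,.$$
Note that $t\equiv 1\pmod d$, and that $d<2m\leq m^2$ because
$m\geq 2$.

Let $V=\CC^N$, with coordinates $x_0,\ldots,x_{n+1}$, and let $F$ be a
form of degree $d$ on $V$. By Euler's identity, $X=V(F)$ is smooth if
and only if the differential $D_vF\in V^*$ is non-zero for every
$v\neq 0$. We then also call $F$ smooth.

An automorphism of $X$ of order $q$ has a representative
$\varphi\in\GL(V)$ with $\varphi^q=\operatorname{Id}$, and then
$F\circ\varphi=\varepsilon F$ with $\varepsilon^q=1$. If
$\gcd(q,d)=1$, we can multiply $\varphi$ by a $q$-th root of unity
whose $d$-th power is $\varepsilon^{-1}$. So in this case we always
choose $\varphi$ such that
$$\varphi^q=\operatorname{Id}\quad\text{and}\quad F\circ\varphi=F\,.$$

The next lemma is a coordinate-free form of \cite[Lemma~1.2 and
Remark~1.4]{GL13}. The device of differentiating an invariant at an
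eigenvector is familiar from Springer's theory of regular elements
\cite{Springer}.

\begin{lemma}\label{spectrum}
  Let $F$ be smooth and let $\varphi\in\GL(V)$ satisfy
  $F\circ\varphi=F$. If $\lambda$ is an eigenvalue of $\varphi$, then
  so is $\lambda^t$.
\end{lemma}
\begin{proof}
  Let $\varphi(v)=\lambda v$ with $v\neq 0$. The chain rule gives
  $D_vF=D_{\lambda v}F\circ\varphi=\lambda^{d-1}D_vF\circ\varphi$. So
  $D_vF\neq 0$ is an eigenvector of the transpose of $\varphi$, with
  eigenvalue $\lambda^{1-d}$.
\end{proof}

As in \cite{GL13,Zheng}, the orders will be realized by sums of Klein
forms.

\begin{example}\label{klein}
  For $\ell\geq 1$ let $K_\ell=\sum_{i=0}^{\ell-1}x_i^mx_{i+1}$, with
  indices modulo $\ell$, so that $K=K_N$. If $\xi^{t^\ell-1}=1$, then
  $\diag(\xi,\xi^t,\ldots,\xi^{t^{\ell-1}})$ fixes each monomial of
  $K_\ell$.

  The form $K_\ell$ is smooth. Indeed, at a critical point we have
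  $x_{i-1}^m=t\,x_i^{m-1}x_{i+1}$ for all $i$. Multiplying by $x_i$,
  we see that the numbers $y_i=x_i^mx_{i+1}$ satisfy $y_{i-1}=ty_i$.
  Hence $y_i=t^\ell y_i$, so $y_i=0$. Then $x_i^{m-1}x_{i+1}=0$, and
  so $x_{i-1}=0$, for all $i$.
\end{example}

\begin{theorem}\label{orders}
  Let $q\geq 1$ be coprime to $d(d-1)$. Some smooth hypersurface of
  dimension $n$ and degree $d$ has an automorphism of order $q$ if and
  only if there are positive integers $\ell_1,\ldots,\ell_s$ with sum
  $n+2$ such that
  $$q\quad\text{divides}\quad
  M=\lcm\big((1-d)^{\ell_1}-1,\ldots,(1-d)^{\ell_s}-1\big)\,.$$
  When $q$ is a prime power, this is condition \eqref{crit}.
\end{theorem}
\begin{proof}
  Let $\varphi$ be an automorphism of order $q$. The map
  $\lambda\mapsto\lambda^t$ is injective on the $q$-th roots of unity,
  so by Lemma~\ref{spectrum} it permutes the set of eigenvalues of
  $\varphi$. Take for $\ell_1,\ldots,\ell_s$ the lengths of its
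  cycles, followed by enough ones to bring the sum to $N$. Every
  eigenvalue satisfies $\lambda^M=1$, and therefore $q\mid M$.

  Conversely, the numbers $q_j=\gcd(q,t^{\ell_j}-1)$ have least common
  multiple $q$. Let $F=K_{\ell_1}+\ldots+K_{\ell_s}$, in disjoint sets
  of variables. By Example~\ref{klein}, applied to the $j$-th summand
  with $\xi$ of order $q_j$, the form $F$ is smooth and is fixed by a
  diagonal matrix of order $q$. If a power of this matrix is a scalar
  $\varepsilon$, then $\varepsilon^q=\varepsilon^d=1$, so
  $\varepsilon=1$. Hence it has order $q$ in $\PGL(V)$ as well.

  The last assertion holds because a prime power divides a least
  common multiple exactly when it divides one of the terms.
\end{proof}

\begin{remark}
  Condition \eqref{crit} is not necessary for general $q$. For
  $(n,d)=(7,3)$, the partition $9=4+5$ realizes $q=55$, although $-2$
  has order $20$ modulo $55$.
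\end{remark}

\section{Prime orders}\label{sec-prime}

We now specialize to prime orders and recover
\cite[Proposition~2.2 and Corollary~2.4]{GL13}. Only the second
proposition is used later.

\begin{proposition}\label{primes}
  Let $p$ be a prime. Some smooth hypersurface of dimension $n$ and
  degree $d$ has an automorphism of order $p$ if and only if
  $p\mid d-1$ or \eqref{crit} holds for $q=p$.
\end{proposition}
\begin{proof}
  By Theorem~\ref{orders} we may suppose that $p\mid dm$. The
  arithmetic condition then holds, with $\ell=1$ if $p\mid d$. The
  form $x_0^mx_1+x_1^d+\ldots+x_{n+1}^d$ is smooth, since
  $x_0^{m-1}x_1=x_0^m+dx_1^m=0$ forces $x_0=x_1=0$. It is unchanged
  when $x_0$ is multiplied by an $m$-th root of unity or $x_2$ by a
  $d$-th root of unity, and this gives an automorphism of order $p$.
\end{proof}

\begin{proposition}\label{bound}
  Let $X=V(F)$ be smooth and let $\varphi$ be an automorphism of prime
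  order $p$. Then $p<(d-1)^{n+1}$. If $p>(d-1)^n$, then $t$ has order
  $N$ modulo $p$, and in suitable coordinates
  \begin{equation}\label{normal}
    \varphi=\diag\big(\xi,\xi^t,\ldots,\xi^{t^{n+1}}\big)\,,
  \end{equation}
  where $\xi$ is a primitive $p$-th root of unity.
\end{proposition}
\begin{proof}
  Since $d<m^n$, we may suppose that $p>d$. Let $\ell\geq 2$ be the
  order of $t$ modulo $p$, and let $\xi\neq 1$ be an eigenvalue of
  $\varphi$. By Lemma~\ref{spectrum}, the distinct numbers
  $\xi,\xi^t,\ldots,\xi^{t^{\ell-1}}$ are eigenvalues, so
  $\ell\leq N$. Both $d$ and $p$ divide $t^\ell-1$, whence
  $$dp\leq m^\ell+1<dm^{\ell-1}\,.$$
  Thus $p<m^{\ell-1}\leq m^{n+1}$. If $p>m^n$ then $\ell=N$, and we
  have listed all the eigenvalues.
\end{proof}

\section{Prime orders $p>(d-1)^n$ and the Klein hypersurface}
\label{sec-klein}

In this section we find the equation of a smooth hypersurface with the
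automorphism \eqref{normal}. The only cyclotomic values that occur are
$$\Phi_4(t)=\frac{t^4-1}{t^2-1}=m^2+1\quad\text{and}\quad
\Phi_N(t)=\frac{t^N-1}{t-1}=\frac{m^N+1}{d}\quad
(N\text{ an odd prime})\,.$$
In both cases $m^n<\Phi_N(t)<m^{n+1}$. In the next two lemmas,
$p>m^n$ is a prime modulo which $t$ has order $N$. In particular
$p>d$.

\begin{lemma}\label{arith}
  The number $N$ is $4$ or a prime, and $p$ divides $\Phi_N(t)$.
\end{lemma}
\begin{proof}
  Let $k$ be the largest proper divisor of $N$. Then $p$ and $t^k-1$
  are coprime divisors of $t^N-1$, so
  $$p\,(m^k-1)\leq m^N+1<p\,m^2\,.$$
  Hence $k\leq 2$, that is, $N$ is $4$ or a prime. Moreover, $p$
  divides $(t^N-1)/(t^k-1)=\Phi_N(t)$.
\end{proof}

\begin{lemma}\label{monomials}
  Let $\mathbf{x}^a=x_0^{a_0}\cdots x_{n+1}^{a_{n+1}}$ be a monomial
  of degree $d$ fixed by \eqref{normal}. If some $a_i$ is zero, or if
  $p=\Phi_N(t)$, then $\mathbf{x}^a$ is a monomial of $K$.
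\end{lemma}
\begin{proof}
  Invariance means that $p$ divides $L=\sum_i a_it^i$. We also have
  $L\equiv\sum_i a_i\equiv 0\pmod d$, so $dp\mid L$.

  It is enough to show that $|L|<dp$. Indeed, then $L=0$, so the first
  non-zero exponent $a_i$ is divisible by $m$. As $d<2m$, we get
  $\mathbf{x}^a=x_i^mx_j$ for some $j$, and $mt^i+t^j=0$ gives
  $j=i+1$.

  Suppose that some exponent is zero. The cyclic shift
  $x_i\mapsto x_{i+1}$ multiplies $L$ by $t$ modulo $p$, so it
  permutes the invariant monomials. It also preserves $K$. We may
  therefore assume that $a_{n+1}=0$, and then $|L|\leq dm^n<dp$.

  Suppose now that all the exponents are positive and that
  $p=\Phi_N(t)$.

  \smallskip\noindent\textbf{Case $N$ prime.} The exponents of even
  index add up to at most $m$, and so do those of odd index. Thus $L$
  is a difference of two numbers between $0$ and $m\cdot m^{n+1}$, and
  $|L|\leq m^N<dp$.

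  \smallskip\noindent\textbf{Case $N=4$.} We show that this case does
  not occur. As $p=t^2+1$, it divides $u+tw$, where $u=a_0-a_2$ and
  $w=a_1-a_3$. Since $|u|,|w|\leq m-1$, we have $|u+tw|\leq m^2-1<p$.
  So $u=mw$, which forces $u=w=0$. Then $d=2(a_0+a_1)$ is even, and so
  is the prime $p=(d-1)^2+1>2$, which is absurd.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
  Let $X$ be a smooth hypersurface of dimension $n$ and degree $d$
  with an automorphism of prime order $p>(d-1)^n$. Then:
  \begin{enumerate}[(i)]
  \item $n=2$ or $n+2$ is prime, and $p$ divides $\Phi_{n+2}(1-d)$;
  \item $X\simeq V(K+x_0\cdots x_{n+1}G)$, where $G$ is zero or a form
    of degree $d-n-2$;
  \item if $p=\Phi_{n+2}(1-d)$, then $X$ is isomorphic to the Klein
    hypersurface $V(K)$.
  \end{enumerate}
  Conversely, if $n=2$ or $n+2$ is prime, then every prime
  $p>(d-1)^n$ dividing $\Phi_{n+2}(1-d)$ is the order of an
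  automorphism of $V(K)$. This applies to $\Phi_{n+2}(1-d)$ itself
  whenever it is prime.
\end{theorem}
\begin{proof}
  Write $X=V(F)$. By Proposition~\ref{bound}, the two lemmas apply and
  we may assume that $F$, and hence each of its monomials, is fixed by
  \eqref{normal}. Lemma~\ref{arith} gives (i), and
  Lemma~\ref{monomials} gives
  $$F=\sum_{i=0}^{n+1}c_i\,x_i^mx_{i+1}+x_0\cdots x_{n+1}G\,,$$
  with indices modulo $N$, and with $G=0$ if $p=\Phi_N(t)$. The
  differential of $F$ at the $i$-th basis vector is $c_ix_{i+1}$, so
  $c_i\neq 0$. The linear system $mu_i+u_{i+1}=-\log c_i$ has a
  solution, because the associated homogeneous system implies
  $u_i=t^Nu_i$, that is, $u_i=0$. The substitution
  $x_i\mapsto e^{u_i}x_i$ turns every $c_i$ into $1$, which proves
  (ii) and (iii).

  For the converse, $p$ divides $t^N-1$, so the matrix \eqref{normal}
  fixes the smooth form $K$ by Example~\ref{klein}. It has order $p$,
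  and it is not scalar because $p\nmid d$.
\end{proof}

\begin{remark}\label{exact}
  By the two directions of Theorem~\ref{main}, the statement of
  \cite[Theorem~3.7]{GL13} is true for a pair $(n,d)$ except precisely
  when $N$ is prime and $\Phi_N(t)$ is a composite number with a prime
  factor $p>m^n$. No exception arises for $N=4$, where
  $m^2<p\leq m^2+1$.

  An exception requires $d\geq 2N$, so the original statement holds
  for all $d\leq 2n+3$. To see this, let $r$ be a prime factor of
  $\Phi_N(t)/p$, so that $r<m$. If $r\mid d$, then
  $0\equiv\Phi_N(t)\equiv N\pmod r$, and $N=r$ is a proper divisor of
  $d$. Otherwise $t$ has the odd prime order $N$ modulo $r$, so
  $r\equiv 1\pmod{2N}$ and $d>r>2N$.
\end{remark}

\section{A family of threefolds of degree ten}\label{sec-example}

In this last section we show that an exception does occur for $d=2N$.
Let $(n,d)=(3,10)$. Then
$$\Phi_5(-9)=\frac{9^5+1}{10}=5905=5\cdot 1181\,,$$
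and $p=1181$ is a prime larger than $9^3=729$. This is the possibility
overlooked in the proof of \cite[Lemma~3.2]{GL13}, where $p$ is
identified with the cyclotomic factor that it divides.

\begin{proposition}\label{family}
  For $\lambda\in\CC$ let $X_\lambda=V(F_\lambda)$, where
  $$F_\lambda=x_0^9x_1+x_1^9x_2+x_2^9x_3+x_3^9x_4+x_4^9x_0
  +\lambda\,(x_0x_1x_2x_3x_4)^2\,.$$
  Every $X_\lambda$ has an automorphism of order $1181$, and the
  smooth $X_\lambda$ fall into infinitely many isomorphism classes.
\end{proposition}
\begin{proof}
  The matrix $\varphi$ in \eqref{normal} fixes $K$ and multiplies
  $x_0\cdots x_4$ by $\xi^{5905}=1$, so it fixes $F_\lambda$. Since
  $X_0$ is smooth, so is $X_\lambda$ for all but finitely many
  $\lambda$.

  Fix a smooth member $Y$ of the family, and choose an isomorphism
  $g_\lambda:X_\lambda\to Y$ whenever there is one. It is linear,
  because by the Lefschetz theorem the Picard group of a smooth
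  hypersurface in $\PP^4$ is generated by the hyperplane class.

  Suppose that $g_\lambda\varphi g_\lambda^{-1}=g_\mu\varphi
  g_\mu^{-1}$ in $\aut(Y)$, and let $h\in\GL(V)$ represent
  $g_\mu^{-1}g_\lambda$. Then $h\varphi h^{-1}=\varepsilon\varphi$ for
  a scalar $\varepsilon$. Taking determinants and $p$-th powers gives
  $\varepsilon^5=\varepsilon^p=1$, so $\varepsilon=1$. As $\varphi$
  has distinct eigenvalues, $h=\diag(h_0,\ldots,h_4)$. Now
  $F_\mu\circ h=\kappa F_\lambda$ for some $\kappa\neq 0$, that is,
  $$h_i^9h_{i+1}=\kappa\quad\text{for all } i,\qquad
  \mu\,(\det h)^2=\kappa\lambda\,.$$
  The product of the first five equations is
  $(\det h)^{10}=\kappa^5$, and therefore $\mu^5=\lambda^5$. Hence
  $X_\lambda\simeq Y$ for at most $5\,|\aut(Y)|$ values of $\lambda$,
  and $\aut(Y)$ is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLP} J.~Duque Franco, A.~Liendo and A.~J.~Palomino,
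  \emph{Automorphism groups of rigid complete intersections},
  arXiv:2607.12139.

\bibitem{GL11} V.~Gonz\'alez-Aguilera and A.~Liendo,
  \emph{Automorphisms of prime order of smooth cubic $n$-folds},
  Arch. Math. \textbf{97} (2011); arXiv:1002.4136.

\bibitem{GL13} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{On the
    order of an automorphism of a smooth hypersurface}, Israel
  J. Math. \textbf{197} (2013); arXiv:1102.3443.

\bibitem{GLM} V.~Gonz\'alez-Aguilera, A.~Liendo and P.~Montero,
  \emph{On the liftability of the automorphism group of smooth
    hypersurfaces of the projective space}, arXiv:2004.12455.

\bibitem{GLMV} V.~Gonz\'alez-Aguilera, A.~Liendo, P.~Montero and
  R.~Villaflor Loyola, \emph{On a Torelli principle for automorphisms
    of Klein hypersurfaces}, Trans. Amer. Math. Soc. (2024);
  arXiv:2212.13308.

\bibitem{LP} A.~Liendo and A.~J.~Palomino, \emph{Automorphisms of
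    prime power order of weighted hypersurfaces}, arXiv:2507.13538.

\bibitem{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of
    hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64),
  347--361.

\bibitem{OY} K.~Oguiso and X.~Yu, \emph{Automorphism groups of smooth
    quintic threefolds}, Asian J. Math. \textbf{23} (2019).

\bibitem{Springer} T.~A.~Springer, \emph{Regular elements of finite
    reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{Zheng} Z.~Zheng, \emph{On abelian automorphism groups of
    hypersurfaces}, Israel J. Math. \textbf{247} (2022);
  arXiv:2004.09008.

\end{thebibliography}

\end{document}
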